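# The Cartan–Leray spectral sequence of a linear Galois covering beyond degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibils and Redondo attached a spectral sequence to a Galois covering $\mathcal C\to\mathcal B$ of linear categories with group $G$. They deduced that $H^1(G,k)$ embeds in $HH^1(\mathcal B)$. We determine the kernel of $H^2(G,k)\to HH^2(\mathcal B)$ for every connected covering, and show that it vanishes for maximal ones. In characteristic zero we compute the component of $d_2$ in $H^*(G,k)$ in all degrees. For every finite-dimensional algebra we construct a canonical covering, whose spectral sequence receives a map from a topological Cartan–Leray sequence. Finally, we prove that coverings with locally indicable group, together with their spectral sequences, are derived invariants.

## 1. Known and new results

Throughout, $k$ is a field with algebraic closure $\bar k$. The $k$-category $\mathcal B$ has finite-dimensional morphism spaces, and its endomorphism algebras are local with residue field $k$. A Galois covering $\mathcal C\to\mathcal B$ is *connected* if $\mathcal C$ is connected.

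### 1.1. Known results

Let $G$ be the group of the covering and $L\mathcal B$ the lifted bimodule. Cibils and Redondo [CR] constructed a spectral sequence
$$E_2^{p,q}=H^p\big(G,H^q(\mathcal C,L\mathcal B)\big)\Longrightarrow HH^{p+q}(\mathcal B).\tag{CL}$$
The unit and the edge homomorphism give maps
$$\chi^n:H^n(G,k)\to E_2^{n,0}\to HH^n(\mathcal B).$$
They proved that $\chi^1$ is injective for a connected covering of a basic category, extending [AP, PS]. The strongest related results that I know are these.

* **The spectral sequence.** Herscovich and Solotar [HS] extended (CL) to Hopf–Galois extensions, and gave a multiplicative structure and a decomposition along conjugacy classes. Liu, Nie, Zhou and Zhu [LNZZ] proved multiplicativity for all faithfully flat Hopf–Galois extensions. Cibils and Marcos [CM1, CM2] treated non-free actions.
* **Degree one.** Briggs and Rubio y Degrassi [BR] showed that every maximal torus of $HH^1$ of a finite-dimensional algebra is the dual of some fundamental group. They deduced that the largest *rank* of a fundamental group is a derived invariant.
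* **Higher degrees.** Topological cohomology is known to agree with Hochschild cohomology for incidence algebras [GS] and for schurian triangular semi-commutative algebras [Bu].
* **Derived invariance.** Free abelian gradings transfer along derived equivalences [HZS, Ro]. Le Meur [LM] transferred all Galois coverings for a class of piecewise hereditary algebras. Paquette, Prasad and Wehlau [PPW] showed that rigid modules lift to coverings with finitely generated free group.

### 1.2. New results

A *refinement* of a connected Galois covering $\mathcal C\to\mathcal B$ consists of a connected Galois covering $\mathcal C'\to\mathcal B$ with group $G'$, a surjection $\rho:G'\to G$, and an equivariant identification $\mathcal C'/\ker\rho=\mathcal C$ over $\mathcal B$. The covering is *maximal* if every such $\rho$ is bijective. A connected category is *simply connected* if all its connected Galois coverings have trivial group. If $k\ne\bar k$, these three notions are understood after extending scalars to $\bar k$.

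**Theorem A.** Let $\mathcal C\to\mathcal B$ be a connected Galois covering with group $G$.

1. The map $\chi^1$ is injective, and
$$\ker\chi^2=\bigcup_{\rho}\ \ker\big(\rho^*:H^2(G,k)\to H^2(G',k)\big),$$
where $\rho$ runs over all refinements. It suffices to use those for which $\ker\rho$ is central and embeds in $\bar k^+$. In particular, **for a maximal covering, $H^2(G,k)$ embeds in $HH^2(\mathcal B)$.**

2. Suppose that the dimensions of the nonzero morphism spaces of $\mathcal C$ are invertible in $k$; this is automatic in characteristic zero. Let $\Gamma$ be the graph whose vertices are the objects of $\mathcal C$ and whose edges are its nonzero morphism spaces. There are explicit $G$-maps
$$\varepsilon:H^0(\mathcal C,L\mathcal B)\to k,\qquad \operatorname{tr}:H^1(\mathcal C,L\mathcal B)\to H^1(\Gamma,k)$$
such that $\varepsilon(1)=1$ and, for every $p$,
$$\varepsilon_*\circ d_2=\partial\circ\operatorname{tr}_*:\ E_2^{p,1}\to H^{p+2}(G,k).$$
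Here $\partial$ is the differential $d_2$ of the topological covering $\Gamma\to\Gamma/G$. If $\mathcal C$ is simply connected, then $\operatorname{tr}=0$ and **$H^p(G,k)$ is a direct summand of $E_3^{p,0}$ for every $p$.**

3. These statements are sharp. Without maximality, $\chi^2$ need not be injective. For every $n\ge3$ there is a simply connected covering with $\chi^n$ not injective. In (2), $E_3$ cannot be replaced by $E_4$.

Part (1) is an analogue of Hopf's theorem $H^2(\pi_1X,k)\hookrightarrow H^2(X,k)$. The topological proof uses the vanishing of $H^1$ of the universal cover, which fails for linear categories. For example, take the one-point extension of the path algebra of a tree by an indecomposable module $M$ with $\operatorname{End}M\neq k$. It is simply connected, but a nonzero nilpotent endomorphism of $M$ gives an outer derivation.

From now on, *algebra* means a finite-dimensional basic connected algebra over an algebraically closed field $k$. We view it as a category through a complete set of primitive orthogonal idempotents $e_x$. Every connected Galois covering of an algebra has a maximal refinement (§4.1). Theorem A also produces coverings from cohomological information.

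**Corollary.** Let $\operatorname{char}k=p$. Suppose an algebra $B$ has a connected Galois covering with group $(\mathbb Z/p)^r$, where $r\geq1$ and $r^2\ge4\dim HH^2(B)$. Then $B$ has an infinite, strictly increasing tower of connected Galois coverings whose groups are finite $p$-groups.

The usual fundamental group of an algebra depends on a presentation. The next theorem gives one that does not.

**Theorem B.** To every algebra $B$ one can attach a connected simplicial set $X(B)$, finite in each dimension and unique up to isomorphism. One can also attach a connected Galois covering with group $\pi(B)=\pi_1X(B)$, unique up to automorphisms of $B$. They have the following properties.

1. Up to an automorphism of $B$, every connected Galois covering with residually torsion-free nilpotent group is a quotient of this covering.
2. For each quotient $G$ of $\pi(B)$, the topological Cartan–Leray sequence of the corresponding covering of $X(B)$ maps to (CL). On abutments this is a ring map $H^*(X(B),k)\to HH^*(B)$.
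3. This ring map is injective in degree one. If $\operatorname{char}k=0$, it is injective in degree two, so that
$$H^2(\pi(B),k)\hookrightarrow H^2(X(B),k)\hookrightarrow HH^2(B).$$

Call a group *locally $k$-indicable* if $\operatorname{Hom}(H,k^+)\ne0$ for each nontrivial finitely generated subgroup $H$. All locally indicable groups qualify, for example free groups, orientable surface groups, knot groups and torsion-free nilpotent groups. In characteristic $p$, so do finite $p$-groups.

**Theorem C.** Let $A$ and $B$ be derived equivalent algebras. Let $\mathcal C\to B$ be a connected Galois covering with locally $k$-indicable group $G$. Then there is a connected Galois covering $\mathcal C'\to A$ with group $G$ such that:

* $\mathcal C'$ is derived equivalent to $\mathcal C$;
* the two sequences (CL) are isomorphic from $E_2$ on, compatibly with the maps from $H^*(G,k)$.

Moreover, the largest residually torsion-free nilpotent quotients of $\pi(A)$ and $\pi(B)$ are isomorphic.

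The last assertion extends the derived invariance of the maximal free abelian Galois group to a nonabelian group. Apart from the injectivity statements in degree one, Theorems A–C are, to my knowledge, new.

## 2. Preliminaries

Write $\mathcal B_{xy}$ for the morphisms $y\to x$, so that $\mathcal B_{xy}\mathcal B_{yz}\subseteq\mathcal B_{xz}$. The first Hochschild differentials are
$$\delta m(a)=am_y-m_xa\quad(a\in\mathcal B_{xy}),\qquad \delta D(a,b)=aD(b)-D(ab)+D(a)b.$$

A $G$-grading $\mathcal B_{xy}=\bigoplus_g\mathcal B^g_{xy}$ defines a Galois covering $\mathcal C$. Its objects are the pairs $(h,x)$ with $h\in G$, its morphisms are
$$\mathcal C_{(h,x),(h',y)}=\mathcal B_{xy}^{h^{-1}h'},\tag{2.1}$$
and $G$ acts by left multiplication. Every Galois covering takes this form once a lift of each object is chosen [CM1]. Changing the lifts *shifts* degrees by $g\mapsto g_x\,g\,g_y^{-1}$ on $\mathcal B_{xy}$. With compatible lifts, a refinement is a connected $G'$-grading with $\mathcal B^{g'}\subseteq\mathcal B^{\rho(g')}$.

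If $\mathcal B$ is connected, each connected component of $\mathcal C$ is a Galois covering of $\mathcal B$. Its group is the stabilizer of that component.

Put $K=C^*(\mathcal C,L\mathcal B)$. A composable string in $\mathcal C$ is determined by its image $a_1,\dots,a_n$ in $\mathcal B$ and the coordinate $h\in G$ of its leftmost object. Hence $K^n=\operatorname{Map}(G,C^n(\mathcal B,\mathcal B))$ is coinduced, and $K^G=C^*(\mathcal B,\mathcal B)$. The hypercohomology of $G$ with coefficients in $K$ is therefore $HH^*(\mathcal B)$. Its spectral sequence is (CL): the double complex is the one obtained by duality in [CR].

The standard resolution $k\to\operatorname{Map}(G^{\bullet+1},k)$ maps equivariantly to $K$. A cochain $c$ goes to the cochain with value $c(h_0,\dots,h_n)\,a_1\cdots a_n$ on a string with objects $(h_i,x_i)$. This chain map extends the unit. Taking invariants shows that $\chi$ is induced by
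$$\chi(c)(a_1,\dots,a_n)=c(|a_1|,\dots,|a_n|)\,a_1\cdots a_n\tag{2.2}$$
for homogeneous $a_i$ of degree $|a_i|$.

Using the eigenvalues of a derivation to produce a grading is a known device; see [FGM, BR]. We apply it to derivations twisted by a cocycle.

**Lemma 1.** Let $U\times V\to W$ be a bilinear map of finite-dimensional $\bar k$-spaces. Suppose each space carries an endomorphism $D$, and that
$$D(ab)=D(a)b+aD(b)-c\,ab$$
for a scalar $c$. Then the generalized eigenspaces satisfy $U_\lambda V_\mu\subseteq W_{\lambda+\mu-c}$.

*Proof.* By induction on $N$,
$$(D-\lambda-\mu+c)^N(ab)=\sum_i\binom Ni\,(D-\lambda)^i(a)\,(D-\mu)^{N-i}(b).$$
For $a\in U_\lambda$ and $b\in V_\mu$ this vanishes when $N$ is large. ∎

Let $\operatorname{res}:\mathcal B_{xx}\to k$ be the residue map. Left and right multiplications commute, and each is a scalar plus a nilpotent operator. Therefore
$$a\mapsto am_y-m_xa\ \text{ has the single eigenvalue }\operatorname{res}(m_y)-\operatorname{res}(m_x)\text{ on }\mathcal B_{xy}.\tag{2.3}$$

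## 3. Proof of Theorem A

### Part (1)

Suppose $c\in\operatorname{Hom}(G,k)$ and $\chi(c)=\delta m$. By (2.3), $c(g)=\operatorname{res}(m_y)-\operatorname{res}(m_x)$ whenever $\mathcal B^g_{xy}\neq0$. So the function $(h,x)\mapsto c(h)-\operatorname{res}(m_x)$ is constant on the connected category $\mathcal C$. Hence $c=0$.

We turn to degree two. A Hochschild or group cocycle defined over $k$ is a coboundary if and only if it is one over $\bar k$: apply a $k$-linear retraction $\bar k\to k$ to a primitive. So we may assume $k=\bar k$.

For a refinement, (2.2) gives $\chi_G=\chi_{G'}\circ\rho^*$. This proves the inclusion $\supseteq$.

Conversely, let $c$ be a normalized 2-cocycle with $\chi(c)=\delta D$. For $a$ and $b$ of degrees $g$ and $h$,
$$D(ab)=D(a)b+aD(b)-c(g,h)\,ab.$$
Taking components of degree $gh$ shows that the degree-preserving part of $D$ satisfies the same identity. Replace $D$ by that part.

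Let $E=k\times G$ be the central extension with product
$$(\lambda,g)(\mu,h)=(\lambda+\mu-c(g,h),\,gh).$$
Give degree $(\lambda,g)$ to the generalized $\lambda$-eigenspace of $D$ on $\mathcal B^g_{xy}$. By Lemma 1 this is an $E$-grading of $\mathcal B$. Let $\mathcal C'$ be a connected component of the associated covering, and let $G'\le E$ be its stabilizer.

Every nonzero $\mathcal B^g_{xy}$ has a nonzero eigenspace, so walks in $\mathcal C$ lift to $\mathcal C'$. Since $\mathcal C$ is connected, $\mathcal C'\to\mathcal C$ is onto on objects. Since $G'$ acts transitively on the fibres of $\mathcal C'\to\mathcal B$, the projection $\rho:G'\to G$ is onto. Thus $\mathcal C'$ is a refinement, and $\ker\rho$ is central and contained in $k^+$.

Finally, $\rho^*c$ is the coboundary of the function $(\lambda,g)\mapsto\lambda$. ∎

### Part (2)

By (2.1), $\mathcal C_{uv}$ is one homogeneous component of $(L\mathcal B)_{uv}$. Projection onto it is an equivariant bimodule map $\operatorname{pr}:L\mathcal B\to\mathcal C$.

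Let $\tau_{\le1}K$ be the subcomplex $K^0\to Z^1(K)$. Define $t:\tau_{\le1}K\to C^*(\Gamma,k)$ by
$$t(m)(u)=\operatorname{res}(\operatorname{pr}m_u),\qquad 
t(D)(u,v)=\frac{\operatorname{Trace}(\operatorname{pr}\circ D\mid\mathcal C_{uv})}{\dim\mathcal C_{uv}}.$$
This map is equivariant. By (2.3), applied to $\operatorname{pr}m$, it is a chain map. Put $\varepsilon=H^0(t)$ and $\operatorname{tr}=H^1(t)$. Since $\Gamma$ is connected, $H^0(\Gamma,k)=k$, and $\varepsilon(1)=1$.

The inclusion $\tau_{\le1}K\subseteq K$ identifies the rows $q=0,1$ of the two $E_2$ pages, and the differential between these rows. Naturality of $d_2$ with respect to $t$ now gives $\varepsilon_*d_2=\partial\operatorname{tr}_*$.

Suppose $\mathcal C$ is simply connected, and let $D\in Z^1(K)$. Then $\operatorname{pr}\circ D$ is a derivation of $\mathcal C$. By Lemma 1 its generalized eigenspaces grade $\mathcal C\otimes\bar k$ by $\bar k^+$. A component of the associated covering has trivial group, so it contains exactly one object $(\lambda_u,u)$ over each $u$.

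By (2.1), the only eigenvalue on $\mathcal C_{uv}$ is then $\lambda_v-\lambda_u$. So $t(D)=\delta\lambda$ is a coboundary over $\bar k$, hence over $k$. Thus $\operatorname{tr}=0$. It follows that $\varepsilon_*$ kills the image of $d_2$, and so induces a retraction $E_3^{p,0}\to H^p(G,k)$. ∎

### Part (3)

For $n\geq 2$, grade
$$B_n=k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2,\ x_1x_2\cdots x_n)$$
by $\mathbb Z^n$. The associated covering $\mathcal C$ is connected.

Let $\theta_i:\mathbb Z^n\to k$ be the coordinate functions. The cocycle $c(g_1,\dots,g_n)=\prod_i\theta_i(g_i)$ generates $H^n(\mathbb Z^n,k)=k$. If $c(|a_1|,\dots,|a_n|)\neq0$ for monomials $a_i$, then $x_i$ divides $a_i$ for each $i$, so $a_1\cdots a_n=0$. By (2.2), $\chi^n=0$. The case $n=2$ gives the first assertion.

Let $n\geq3$. The morphism spaces of $\mathcal C$ have dimension at most one, and $\mathcal C$ is generated by the edges of the cubical lattice $\mathbb Z^n$. So a grading of $\mathcal C$ is determined by a labelling of these edges. Since $x_ix_j=x_jx_i\ne0$ for $i\neq j$, the product of the labels around each square is trivial.

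The 2-skeleton of the cubical tiling is simply connected, so the grading is a shift of the trivial one. Thus $\mathcal C$ is simply connected. For $n=3$, the class $c$ is nonzero in $E_3^{3,0}$ by (2), and zero in $E_4^{3,0}=E_\infty^{3,0}$. ∎

### Proof of the Corollary

Consider a connected covering of $B$ whose group $G$ is a finite $p$-group mapping onto $(\mathbb Z/p)^r$. The Golod–Shafarevich inequality [Se] says that a nontrivial finite $p$-group with minimal number of generators $d$ has $\dim H^2(G,\mathbb F_p)>d^2/4$. Hence
$$\dim H^2(G,k)>r^2/4\ge\dim HH^2(B),$$
and $\ker\chi^2\neq0$.

Theorem A(1) gives a refinement $G'\to G$ whose kernel is a nonzero subgroup of $k^+$. The group $G'$ is finitely generated (§4.1), and so is this kernel, which has finite index. The kernel is therefore a finite $p$-group. So $G'$ is a strictly larger finite $p$-group, and we can repeat the argument. ∎

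## 4. Proof of Theorem B

### 4.1. Decompositions and their nerves

A *decomposition* of $B$ is a set $\mathcal D$ of nonzero subspaces, called components, with the following properties.

* **(D1)** $B=\bigoplus_{V\in\mathcal D}V$. Each component lies in some $e_xBe_y$, and each $e_x$ lies in a component.
* **(D2)** If $VW\ne0$, then $VW$ lies in a component, denoted $V*W$.
* **(D3)** Either of the equalities $V*W=V'*W$ and $W*V=W*V'$ implies $V=V'$.

The nonzero spaces $e_xBe_y$ form the *Peirce decomposition*. More generally, the nonzero spaces $e_xB^ge_y$ of a group grading form a decomposition. We say that $\mathcal D$ is *finer* than $\mathcal E$ if every component of $\mathcal D$ lies in a component of $\mathcal E$.

The *nerve* $X(\mathcal D)$ is a variant of the classifying space in [Bu]. Its vertices are the objects $x$. Its $n$-simplices are the sequences $(V_1,\dots,V_n)$ with $V_1\cdots V_n\ne0$. Faces delete an end term or apply $*$ to two adjacent terms. Degeneracies insert the component of an $e_x$. This is a connected simplicial set, finite in each dimension.

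A *labelling* is a map $\ell:\mathcal D\to G$ with $\ell(V*W)=\ell(V)\ell(W)$. It grades $B$, and so defines a covering $\mathcal C\to B$. It also defines a $G$-covering $\tilde X\to X(\mathcal D)$ with $\tilde X_n=G\times X(\mathcal D)_n$. These two coverings have the same vertices and the same adjacencies.

Choose a spanning tree of $X(\mathcal D)$. The group $\pi_1X(\mathcal D)$ is generated by the components, subject to $V*W=V\cdot W$ and to the triviality of the tree edges. So it has a tautological labelling.

Any labelling can be shifted to be trivial on the tree. It is then induced by a homomorphism $\pi_1X(\mathcal D)\to G$, which is onto exactly when $\mathcal C$ is connected. In particular, the group of a connected Galois covering of $B$ is finitely generated.

**Maximal refinements exist.** Among the refinements of a given covering, choose one whose decomposition $\mathcal D$ has the most components. The tautological covering, with group $\pi=\pi_1X(\mathcal D)$, refines it.

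A further refinement $\rho:G'\to\pi$ has the same decomposition, so it is a labelling of $\mathcal D$ lifting the tautological one. Shift it by elements of $\ker\rho$ to make it trivial on the tree. It then gives a surjection $\pi\to G'$ which is a section of $\rho$. Hence $\rho$ is bijective.

### 4.2. The canonical decomposition

A *weighting* of $\mathcal D$ consists of $\mathbb Z$-gradings $V=\bigoplus_iV_i$ of its components and integers $c(V,W)$, for $VW\ne0$, such that
$$V_iW_j\subseteq(V*W)_{i+j+c(V,W)}.$$
The nonzero $V_i$ form a decomposition. Indeed, (D2) and (D3) follow directly from the inclusion. The component $V$ containing $e_x$ becomes a $\mathbb Z$-graded algebra after adding $c(V,V)$ to its weights, so its unit $e_x$ is homogeneous. This gives (D1).

Call a decomposition *polytoral* if it is obtained from the Peirce decomposition by finitely many such steps. Call it *saturated* if every weighting has a single weight on each component. Since $\dim B<\infty$, a saturated polytoral decomposition exists.

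Let $\mathbf A(\mathcal D)$ be the linear algebraic group of pairs
$$(\phi,c)\in\prod_V GL(V)\times\prod_{VW\ne0}k^\times$$
such that $\phi(ab)=c(V,W)\phi(a)\phi(b)$ for $a\in V$ and $b\in W$. Its cocharacters are exactly the weightings of $\mathcal D$. Its elements with $c=1$ are the algebra automorphisms stabilizing every component.

**Lemma 2.** Let $\lambda,\mu$ be weightings of $\mathcal D$. There is an algebra automorphism $\alpha$, stabilizing every component, such that $\alpha\lambda\alpha^{-1}$ commutes with $\mu$.

*Proof.* Maximal tori of a connected linear algebraic group are conjugate, and a surjective homomorphism maps maximal tori onto maximal tori [Bo, §11].

Choose maximal tori $T$ and $gTg^{-1}$ of the identity component $\mathbf A^\circ$, with $g\in\mathbf A^\circ$, containing the images of $\lambda$ and $\mu$ respectively. The image of $\mathbf A^\circ$ under the projection $c$ is a torus, so it equals $c(T)$. Pick $s\in T$ with $c(s)=c(g)$, and put $\alpha=gs^{-1}$. Then $c(\alpha)=1$, and $\alpha\lambda\alpha^{-1}=g\lambda g^{-1}$ takes values in $gTg^{-1}$. ∎

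**Proposition 3.** Let $\mathcal D$ be saturated and polytoral, and let $\mathcal E'$ be polytoral. Then $\mathcal D$ is finer than $\alpha(\mathcal E')$ for some automorphism $\alpha$ fixing the $e_x$.

*Proof.* We use induction on the number of steps leading to $\mathcal E'$; the Peirce case is clear. After applying an automorphism, we may assume that $\mathcal E'$ comes from a weighting $\lambda$ of a decomposition $\mathcal E$, and that $\mathcal D$ is finer than $\mathcal E$.

Let $\mathcal D_0,\dots,\mathcal D_m=\mathcal D$ be a chain starting at the Peirce decomposition, in which $\mathcal D_{i+1}$ comes from a weighting $\mu_i$ of $\mathcal D_i$. Let $\mathcal F_i$ consist of the nonzero intersections $U\cap V$ with $U\in\mathcal E$ and $V\in\mathcal D_i$.

Both $U$ and $V$ are sums of components of $\mathcal D$. Hence $\mathcal F_i$ satisfies (D1), and it inherits (D2) and (D3). We have $\mathcal F_0=\mathcal E$ and $\mathcal F_m=\mathcal D$. Since $\mu_i$ is scalar on the components of $\mathcal D$, it restricts to a weighting of $\mathcal F_i$. The weight spaces of this restriction are the components of $\mathcal F_{i+1}$.

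Put $\lambda_0=\lambda$, and suppose that $\lambda_i$ is a weighting of $\mathcal F_i$. Lemma 2 gives an automorphism $\alpha_i$, stabilizing the components of $\mathcal F_i$, such that $\lambda_{i+1}=\alpha_i\lambda_i\alpha_i^{-1}$ commutes with $\mu_i$. Then $\lambda_{i+1}$ stabilizes the components of $\mathcal F_{i+1}$, so it is a weighting of $\mathcal F_{i+1}$.

At the end, $\lambda_m$ is a weighting of $\mathcal D$. By saturation it is scalar on each component of $\mathcal D$. The automorphism $\alpha=\alpha_{m-1}\cdots\alpha_0$ stabilizes the components of $\mathcal E$, and $\lambda_m=\alpha\lambda\alpha^{-1}$. Hence $\mathcal D$ is finer than $\alpha(\mathcal E')$. ∎

Apply the proposition in both directions to two saturated polytoral decompositions. They have the same number of components, and therefore differ by an automorphism. Any two complete sets of primitive orthogonal idempotents are conjugate up to order, so that choice does not matter either.

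Fix a saturated polytoral $\mathcal D$. Define $X(B)=X(\mathcal D)$, and take the covering given by the tautological labelling. This proves the existence and uniqueness claims of Theorem B.

### 4.3. Proof of (1)

Let $B$ be graded by a residually torsion-free nilpotent group $G$, with connected covering. The support of the grading is finite, so some torsion-free nilpotent quotient $N$ of $G$ separates its elements. The induced $N$-grading has the same decomposition.

Being finitely generated, $N$ has a central series with infinite cyclic factors. Consider one of the resulting central extensions $1\to\mathbb Z\to Q'\to Q\to1$ of quotients of $N$. Write $Q'=\mathbb Z\times Q$, with multiplication given by an integral cocycle. This exhibits the $Q'$-grading as a weighting of the decomposition of the $Q$-grading.

By induction, the decomposition of the $G$-grading is polytoral. By Proposition 3, after an automorphism the $G$-grading is a labelling of $\mathcal D$. By §4.1 it comes from a surjection $\pi(B)\to G$. ∎

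### 4.4. Proof of (2) and (3)

Define $C^*(\tilde X,k)\to K$ by sending $c$ to the cochain
$$(h;a_1,\dots,a_n)\longmapsto c(h;V_1,\dots,V_n)\,a_1\cdots a_n\qquad(a_i\in V_i).$$
The value is zero when $V_1\cdots V_n=0$.

This map commutes with differentials and cup products. Indeed, every term in the required identities is a scalar multiple of the product of all the arguments, and the scalars agree when that product is nonzero. The map is equivariant and preserves the unit. It therefore induces a morphism of hypercohomology spectral sequences. On invariants it is a map of dg algebras
$$\chi_X:C^*(X(B),k)\to C^*(B,B).$$
This proves (2).

If $c$ is a 1-cocycle with $\chi_X(c)=\delta m$, then (2.3) gives $c=\delta(\operatorname{res}m)$. So $\chi_X$ is injective on $H^1$.

Now let $\operatorname{char}k=0$, and let $c$ be a 2-cocycle with $\chi_X(c)=\delta D$. Let $p_V$ be the projections onto the components, and put $D_0=\sum_Vp_VDp_V$. For $VW\ne0$, project the equation onto $V*W$. By (D3) this gives
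$$D_0(ab)=D_0(a)b+aD_0(b)-c(V,W)\,ab\qquad(a\in V,\ b\in W).$$

The eigenvalues of $D_0$ and the values of $c$ generate a finitely generated, hence free, subgroup $\Lambda$ of $k^+$. Choose a homomorphism $f:\Lambda\to\mathbb Z$ that is injective on the finite set of eigenvalues. Give weight $f(\lambda)$ to the generalized $\lambda$-eigenspace in each component. By Lemma 1 this is a weighting.

By saturation, $D_0$ has a single eigenvalue $\lambda_V$ on each $V$. Lemma 1 then gives $c(V,W)=\lambda_V+\lambda_W-\lambda_{V*W}$, so $c$ is a coboundary. Together with Hopf's theorem for $X(B)$, this proves (3). ∎

### 4.5. Examples

A polytoral decomposition into lines is saturated, hence canonical. So for the incidence algebra of a poset, $X(B)$ is the nerve of the poset. For a monomial algebra with quiver $Q$, the grading by the free group $\pi_1(Q)$ gives the decomposition into paths, and $\pi(B)=\pi_1(Q)$.

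Property (1) does not extend to torsion-free polycyclic groups. Let $\operatorname{char}k\ne2$ and
$$B=k\langle x,y\rangle/\big((xy+yx)+(x,y)^3\big).$$
Its $\mathbb Z^2$-grading has one-dimensional components, and $\pi(B)=\mathbb Z^2$. In the generators $u=x+y$ and $v=x-y$, the quadratic relation is $u^2=v^2$. So $B$ also has a connected covering with the Klein bottle group $\langle u,v\mid u^2=v^2\rangle$, which is not a quotient of $\mathbb Z^2$.

## 5. Proof of Theorem C

### 5.1. Rigid objects are gradable

A finite-dimensional right module $P$ is *rigid* if $\operatorname{Ext}^1(P,P)=0$. A bounded complex $P$ of finitely generated projectives is *rigid* if $\operatorname{Hom}(P,P[1])=0$ in the homotopy category. In both cases every short exact sequence $0\to P\to P'\to P\to0$ splits.

The next result extends the theorem of [PPW] on free groups to the largest possible class of groups. The proof is an algebraic form of the tower arguments used for locally indicable groups by Howie [Ho].

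**Proposition 4.** If $G$ is locally $k$-indicable, every rigid module or rigid complex over a $G$-graded algebra admits a $G$-grading. For every other group, some $G$-graded algebra has a rigid module that admits no grading.

*Proof.* Let $P\neq0$ be rigid. Consider decompositions $P=\bigoplus_{s\in S}P_s$ into nonzero subcomplexes of vector spaces, with projections $p_s$. To each one attach a finite graph with vertex set $S$. It has an edge $s\xrightarrow{g}t$ whenever $p_t(P_sB^g)\ne0$.

Call the decomposition *admissible* if, for each $g$, every vertex has at most one outgoing and at most one incoming edge labelled $g$. Then $P_sB^g\subseteq P_t$ for each edge. The decomposition with one summand is admissible. Choose an admissible decomposition with $|S|$ maximal.

Take a spanning tree in each component of the graph. Choose $\gamma_s\in G$ with $\gamma_sg=\gamma_t$ along the tree edges. For an edge $e=(s\xrightarrow{g}t)$, put $h(e)=\gamma_sg\gamma_t^{-1}$. Let $H$ be the subgroup generated by these finitely many elements. If $H=1$, placing $P_s$ in degree $\gamma_s$ grades $P$.

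Suppose $H\ne1$. Choose a nonzero homomorphism $f:H\to k^+$ and put $\omega(e)=f(h(e))$. For $m\in P_s$ and $b\in B^g$, define
$$\theta(m,b)=\omega(e)\,mb,$$
where $e$ is the edge leaving $s$ with label $g$. If there is no such edge, put $\theta(m,b)=0$. The bilinear map $\theta$ commutes with the differential of $P$ and satisfies
$$\theta(m,bb')=\theta(m,b)b'+\theta(mb,b'),\qquad\theta(m,1)=0.$$
It suffices to check the first identity for $m\in P_s$ and homogeneous $b,b'$. If $mbb'=0$, all terms vanish. Otherwise the three edges involved form a triangle, along which $h$ is multiplicative.

Thus $(m,m')b=(mb,\ m'b+\theta(m,b))$ makes $P\oplus P$ an extension of $P$ by $P$. By rigidity it has a section $m\mapsto(m,\nabla m)$. Here $\nabla$ is a $k$-linear chain map satisfying
$$\nabla(mb)=\nabla(m)b+\theta(m,b).$$

The map $\nabla_0=\sum_sp_s\nabla p_s$ satisfies the same identity. To see this for an edge $s\xrightarrow g t$, apply $p_t$ and use that no other edge labelled $g$ enters $t$. If no edge labelled $g$ leaves $s$, all terms vanish.

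So the generalized eigenspaces $P_{s,\lambda}$ of $\nabla_0$ are subcomplexes, and
$$P_{s,\lambda}B^g\subseteq P_{t,\lambda+\omega(e)}.$$
The nonzero ones form an admissible decomposition. By maximality, each $P_s$ has a single eigenvalue $\lambda_s$. Hence $\omega(e)=\lambda_t-\lambda_s$ for every edge.

Since $\omega$ vanishes on the spanning trees, $\lambda$ is constant on each component of the graph. So $\omega=0$ and $f=0$, a contradiction. This proves the first assertion.

For the converse, let $H\le G$ be nontrivial and finitely generated, with $\operatorname{Hom}(H,k)=0$. Finitely many relations of $H$ already force this vanishing. So there is a finitely presented group $\tilde H$ mapping onto $H$ with $\operatorname{Hom}(\tilde H,k)=0$.

Take a finite connected poset $Y$ with fundamental group $\tilde H$, and grade its incidence algebra through $\tilde H\to G$. The constant module $M$ has $\operatorname{Ext}^1(M,M)=H^1(Y,k)=0$. A grading of $M$ would place each line $Me_x$ in some degree $\gamma_x$. Every nonzero $e_xBe_y$ would then have degree $\gamma_x^{-1}\gamma_y$, and $\tilde H\to G$ would be trivial. So $M$ admits no grading. ∎

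### 5.2. Transfer of the covering

We follow the construction of [LM], with Proposition 4 supplying the required lifts.

By Rickard's theorem [Ri], $A\cong\operatorname{End}(T)$ for a tilting complex $T=\bigoplus T_i$ over $B$, with indecomposable summands $T_i$. Each $T_i$ is rigid, so we may grade it.

Let $\mathcal E$ be the dg category whose objects are the $e_xB$ and the $T_i$, with the complexes of $B$-linear maps as morphisms. It is $G$-graded: a map has degree $g$ if it sends degree $h$ into degree $gh$ for all $h$. Let $\mathcal T$ be the full subcategory on the $T_i$. Write a tilde for the covering (2.1) of a graded dg category.

The cohomology of $\mathcal T$ is $A$, concentrated in cohomological degree zero. So $A$ becomes $G$-graded, with covering $\mathcal C'=H^0(\tilde{\mathcal T})$.

Graded $B$-modules are the same as $\mathcal C$-modules. Under this identification, $\tilde{\mathcal E}$ consists of the degree translates $h(e_xB)$ and $hT_i$, with degree-preserving maps. For any complex $Y$ of graded modules,
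$$\operatorname{Hom}_{D(B)}(T,Y[n])=\bigoplus_{h\in G}\operatorname{Hom}_{D(\mathcal C)}(hT,Y[n]).$$
Since $T$ generates $D(B)$, the $hT_i$ are compact generators of $D(\mathcal C)$. By Keller's Morita theory [K1], both inclusions
$$\mathcal C\subseteq\tilde{\mathcal E}\supseteq\tilde{\mathcal T}$$
induce equivalences of derived categories. Moreover, the $hT_i$ generate the perfect complexes as a thick subcategory. In particular, $\mathcal C'$ is derived equivalent to $\mathcal C$.

If $\mathcal C'$ were disconnected, the category of perfect complexes would be a product of two nonzero thick subcategories. Each representable $\mathcal C$-module is indecomposable, so it lies in one factor. Since $\mathcal C$ is connected, they all lie in the same factor. They generate, so the other factor is zero, a contradiction. Thus $\mathcal C'$ is connected.

### 5.3. Comparison of the spectral sequences

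The Hochschild complex of a dg category with coefficients in $M$ computes $\operatorname{RHom}$ from the diagonal bimodule to $M$. We use two standard consequences; see [K1, K2].

* A quasi-isomorphism of coefficient bimodules induces a quasi-isomorphism of Hochschild complexes.
* Restriction along a quasi-equivalence, or along a full inclusion that induces a derived equivalence, is a quasi-isomorphism of Hochschild complexes.

Let $\mathcal S=\tau_{\le0}\mathcal T$. The functors $\mathcal T\leftarrow\mathcal S\to A$ are $G$-graded quasi-equivalences. We obtain quasi-isomorphisms
$$\begin{aligned}
C^*(\mathcal C,LB)&\leftarrow C^*(\tilde{\mathcal E},L\mathcal E)\to C^*(\tilde{\mathcal T},L\mathcal T)\to C^*(\tilde{\mathcal S},L\mathcal T)\\
&\leftarrow C^*(\tilde{\mathcal S},L\mathcal S)\to C^*(\tilde{\mathcal S},LA)\leftarrow C^*(\mathcal C',LA).
\end{aligned}$$
Each is $G$-equivariant and preserves the unit cochain. So the two ends are isomorphic in $D^+(kG)$, compatibly with the maps from $k$. Their hypercohomology spectral sequences are therefore isomorphic from $E_2$ on, compatibly with the maps from $H^*(G,k)$. By §2 these are the two sequences (CL).

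### 5.4. The nilpotent quotient

Let $N(B)$ be the largest residually torsion-free nilpotent quotient of $\pi(B)$. A nontrivial finitely generated subgroup of $N(B)$ has a nontrivial torsion-free nilpotent quotient, and hence maps onto $\mathbb Z$. So $N(B)$ is locally $k$-indicable.

By §5.2, $N(B)$ is the group of a connected Galois covering of $A$. By Theorem B(1), it is a quotient of $N(A)$. By symmetry, $N(A)$ is a quotient of $N(B)$.

Both groups are finitely generated and residually finite. By Malcev's theorem, their surjective endomorphisms are bijective. Hence $N(A)\cong N(B)$. ∎
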